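\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{nota}[thm]{Notation}
\newtheorem{sit}[thm]{}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dv}{div}

\begin{document}

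\title[Flexibility and volume density]{Flexibility, volume density, and limits of complete vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth complex affine variety with a volume form has the \emph{algebraic volume density property} if its complete divergence-free algebraic vector fields generate the Lie algebra of all divergence-free algebraic vector fields. We show that this property does not follow from flexibility. In every dimension $\ge4$ we construct a smooth flexible hypersurface on which the subalgebra generated by the complete fields has infinite codimension, even after taking its closure in the compact-open topology. In dimension four there is also a cohomological obstruction: every complete divergence-free algebraic field has zero flux, although the third Betti number equals $25$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

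\section{Introduction}

Let $X$ be a smooth complex affine variety of dimension $N\ge2$, and let $\omega$ be an algebraic volume form on $X$, that is, a regular $N$-form without zeros. A vector field $\p$ is \emph{divergence-free} if the form $\iota_\p\omega$ is closed. The class of this form in $H^{N-1}(X,\C)$ is the \emph{flux} of $\p$. A vector field is \emph{complete} if its flow exists for all complex times. Denote by $\VF_\omega(X)$ the Lie algebra of divergence-free algebraic vector fields, and by $\Lie_\omega(X)$ the subalgebra generated by its complete elements. One says that $X$ has the \emph{algebraic volume density property} (AVDP, for short) if
$$\Lie_\omega(X)=\VF_\omega(X).$$

This notion goes back to Anders\'en \cite{An} and Varolin \cite{Va}. It underlies the volume preserving Anders\'en--Lempert theory, see the survey \cite{FK}. The AVDP is known for the affine spaces \cite{An}, for linear algebraic groups and a large class of hypersurfaces $uv=p(x)$ \cite{KK10}, for affine homogeneous spaces with an invariant volume form \cite{KK17}, and for the Koras--Russell cubic \cite{Le}.

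The simplest complete divergence-free fields are the locally nilpotent derivations (LNDs) of $\cO(X)$, which generate the $\GG_a$-actions. The variety $X$ is \emph{flexible} if the LNDs span every tangent space. Equivalently, the group $\SAut(X)$ generated by the $\GG_a$-subgroups is $m$-transitive on $X$ for all $m$ \cite[Thm.~0.1]{AFKKZ}. Density properties are a standard tool for proving multiple transitivity, see \cite{AA} for a recent instance and \cite{Ku} for the known implications between the various flexibility notions. We consider the converse direction.

\begin{prob}\label{prob:main}
\emph{Does every smooth flexible affine variety with an algebraic volume form have the AVDP?}
\end{prob}

The general criterion of Kaliman and Kutzschebauch \cite{KK16} has two hypotheses. The first one requires sufficiently many so-called semi-compatible pairs of complete fields. The second one, which is also necessary, requires that the fluxes of complete fields span $H^{N-1}(X,\C)$. To our knowledge, the literature contains no flexible variety on which the AVDP, or just the flux condition, is shown to fail. The difficulty is that one has to control all complete algebraic fields, including those with transcendental flows, on a variety with a very large automorphism group.

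We answer Problem~\ref{prob:main} in the negative. Our examples are hypersurfaces
$$f_1(x)u_1+f_2(x)u_2=1,$$
that is, principal $\GG_a$-bundles over complements of codimension two subsets in affine spaces. Such bundles over the punctured plane were studied by Dubouloz and Finston \cite{DF}. In Section~\ref{sec:flex} we check that these hypersurfaces are flexible.

To bound the complete fields we pass to their leading terms. For LNDs this is a classical method, see \cite{KML} for filtrations and \cite[Sect.~4]{AKZ} for principal parts with respect to a torus. In Section~\ref{sec:limits} we observe that completeness also survives this passage. In Section~\ref{sec:degeneration} we choose $f_1,f_2$ so that the hypersurface degenerates to a variety fibered over a manifold of general type, and we estimate the degrees of complete divergence-free fields on the limit. In Section~\ref{sec:main} we deduce the following results, see Theorems~\ref{thm:codim} and~\ref{thm:flux}.

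\begin{thm}\label{thm:main-1}
For every $N\ge4$ there is a smooth flexible hypersurface $X\subset\A^{N+1}$ with an algebraic volume form $\omega$, unique up to a scalar, which does not have the AVDP. Moreover, the closure of $\Lie_\omega(X)$ in $\VF_\omega(X)$ for the compact-open topology has infinite codimension.
\end{thm}

\begin{thm}\label{thm:main-2}
For $N=4$ one can choose $X$ so that $H^3(X,\C)\cong\C^{25}$, while every complete divergence-free algebraic vector field on $X$ has zero flux.
\end{thm}

By contrast, the cylinder $X\times\A^1$ has the AVDP, see Proposition~\ref{prop:cylinder}.

\section{Flexible hypersurfaces and their cylinders}\label{sec:flex}

We work over $\C$, and we identify algebraic vector fields on an affine variety with derivations of its coordinate ring.

\begin{sit}\label{sit:X}
Let $f_1,f_2\in\C[x]=\C[x_1,\dots,x_n]$ be coprime nonconstant polynomials. Put
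$$Z=\{f_1=f_2=0\}\subset\A^n\quad\text{and}\quad X=\{f_1u_1+f_2u_2=1\}\subset\A^{n+2}.$$
The LND $\delta=f_2\,\p/\p u_1-f_1\,\p/\p u_2$ makes $X$ a principal $\GG_a$-bundle over $\A^n\setminus Z$. Hence $X$ is smooth and irreducible of dimension $n+1$. Since $Z$ has codimension at least two, all invertible regular functions on $X$ are constant. So the volume form
$$\omega=\frac{dx_1\wedge\dots\wedge dx_n\wedge du_1}{f_2}=-\frac{dx_1\wedge\dots\wedge dx_n\wedge du_2}{f_1}$$
is unique up to a scalar.
\end{sit}

The next proof lifts to $X$ the shears of $\A^n\setminus Z$ used by Gromov and Winkelmann, see \cite{Wi,FKZ}.

\begin{prop}\label{prop:flexible}
The variety $X$ is flexible.
\end{prop}

\begin{proof}
Fix a point of $X$ lying over $x^0\in\A^n\setminus Z$. For a general vector $\xi\in\C^n$, the projective line through $x^0$ with direction $\xi$ misses the closure of $Z$ in $\PP^n$. The projection along $\xi$ is then finite on $Z$, and it separates $x^0$ from $Z$. By the Nullstellensatz there is a polynomial $r=g_1f_1+g_2f_2$ with $\p_\xi r=0$ and $r(x^0)\ne0$, where $\p_\xi$ is the derivative along $\xi$.

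The function $h=g_2u_1-g_1u_2$ on $X$ satisfies
$$ru_1=g_1+f_2h,\qquad ru_2=g_2-f_1h.$$
Thus $\cO(X)[r^{-1}]=\C[x][r^{-1}][h]$. Extend $\p_\xi$ to this ring by $\p_\xi h=0$. By the displayed formulas, the LND $r^2\p_\xi$ preserves $\cO(X)$. Its value at the chosen point projects to a nonzero multiple of $\xi$. These values, together with that of $\delta$, span the tangent space.
\end{proof}

The following argument is of a well-known type, cf.\ \cite{Va}.

\begin{prop}\label{prop:cylinder}
If $Y$ is a smooth flexible affine variety with an algebraic volume form $\omega$, then $Y\times\A^1$ has the AVDP with respect to $\omega\wedge dz$.
\end{prop}

\begin{proof}
For $h\in\cO(Y)$, an LND $\p$ on $Y$, and $k\ge0$, the fields $h\,\p/\p z$ and $z^{k+1}\p$ are locally nilpotent. Their bracket equals
$$(k+1)z^kh\,\p-z^{k+1}\p(h)\,\p/\p z.$$
By flexibility, the LNDs generate the $\cO(Y)$-module of vector fields on $Y$. So, modulo a linear combination of such brackets, any divergence-free field on $Y\times\A^1$ has the form $g\,\p/\p z$. The latter is again divergence-free. Hence $g\in\cO(Y)$, and the field is complete.
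\end{proof}

\section{Limits of complete vector fields}\label{sec:limits}

\begin{sit}\label{sit:complete}
Let $Y\subset\C^M$ be an irreducible affine variety, possibly singular, and let $\p$ be a derivation of $\cO(Y)$. Extend $\p$ to a polynomial vector field on $\C^M$. Its trajectory $\zeta\mapsto\varphi_\zeta(y)$ through a point $y\in Y$ stays in $Y$, and
\begin{equation}\label{eq:Lie}
h(\varphi_\zeta(y))=\sum_{k\ge0}\frac{(\p^kh)(y)}{k!}\,\zeta^k,\qquad h\in\cO(Y).
\end{equation}
We call $\p$ \emph{complete} if all these trajectories are entire. In this case the maps $\varphi_\zeta$ are automorphisms of the complex space $Y$. In particular, they preserve the smooth locus $\reg(Y)$.
\end{sit}

The next lemma is a Hartogs type statement; see \cite{Fo} for related results on Stein manifolds.

\begin{lem}\label{lem:limit}
If the trajectories of $\p$ through all points of a nonempty Zariski open subset $U\subset Y$ are entire, then $\p$ is complete.
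\end{lem}

\begin{proof}
Let $y\in Y$. Normalizing an irreducible curve which passes through $y$ and meets $U$, we get a holomorphic map from a neighborhood of the closed unit disc to $Y$ which sends $0$ to $y$ and the unit circle onto a compact set $K\subset U$.

Fix $h\in\cO(Y)$ and $r>0$. By continuous dependence on initial data, $|h(\varphi_\zeta(y'))|$ is bounded by a constant $C$ for $|\zeta|\le r$ and $y'\in K$. The Cauchy estimates give $|\p^kh|/k!\le Cr^{-k}$ on $K$ for all $k$. By the maximum principle on the disc, the same inequalities hold at $y$. Since $r$ is arbitrary, the series \eqref{eq:Lie} is entire.
\end{proof}

\begin{cor}\label{cor:top}
Suppose that $\cO(Y)$ is $\Z$-graded, and let $\p=\sum_{j\le m}D_j$ be the decomposition of $\p$ into homogeneous derivations. If $\p$ is complete, then so is $D_m$.
\end{cor}

\begin{proof}
Consider the field $\sum_j\tau^{m-j}D_j$ on $Y\times\A^1$, where $\tau$ is the coordinate on $\A^1$. On a fiber with $\tau\ne0$ it is conjugate to $\tau^m\p$ under the $\GG_m$-action given by the grading. On the fiber $\tau=0$ it equals $D_m$. Now apply Lemma~\ref{lem:limit}.
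\end{proof}

\section{A degeneration and its vector fields}\label{sec:degeneration}

\subsection{The hypersurface and the special fiber}

\begin{nota}\label{nota}
Fix $n\ge3$ and put
$$q=n+1,\qquad s=n+2,\qquad \mu=10s,\qquad e=2\mu+1.$$
Let $P(y)=y_1^q+\dots+y_n^q$ and $P_i=\p P/\p y_i$. The Fermat hypersurface $E=\{P=0\}\subset\PP^{n-1}$ is smooth, and its canonical bundle $\cO_E(1)$ is ample.

Choose general forms $a_1,\dots,a_5,b_1,\dots,b_5$ of degree $2s$ in $n$ variables, and let
$$\rho=\prod_{i,j=1}^5(a_i-b_j),\qquad \deg\rho=50s.$$
By the Bertini theorem we may assume the following.
\begin{itemize}
\item[(G1)] The form $\rho$ cuts out a reduced divisor on $E$, and no $a_i$ vanishes on a component of this divisor.
\item[(G2)] If $n=3$, then every plane curve $\Gamma_{ij}=\{a_i=b_j\}$ is smooth and meets $\{a_i=0\}$ transversally.
\end{itemize}
Give each $y_i$ weight $1$ and a new variable $p$ weight $s$. The polynomials
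$$F_1=\prod_{i=1}^5\bigl(p^2-a_i(y)\bigr),\qquad F_2=\prod_{j=1}^5\bigl(p^2-b_j(y)\bigr)$$
are homogeneous of weight $\mu$. From now on, $X$ is the hypersurface of \ref{sit:X} with
$$f_1(x)=F_1(x,P(x)),\qquad f_2(x)=F_2(x,P(x)).$$

These two polynomials are coprime. Indeed, a common irreducible factor of $P^2-a_i$ and $P^2-b_j$ divides $a_i-b_j$, so it is homogeneous. Since $2q\ne2s$, it divides both $P^2$ and $a_i$. This contradicts (G1).
\end{nota}

\begin{sit}\label{sit:X0}
The rings $R=\C[y]/(P)$ and $S=R[p]$ are normal graded domains. The common zero set of $F_1$ and $F_2$ in $\Spec S$ is finite over the divisor $\{\rho=0\}\subset\Spec R$. So it has codimension two, and $F_1,F_2$ is a regular sequence in $S$. Let $I=(F_1,F_2)\subset S$. The usual presentation of the Rees algebra of a regular sequence gives
$$A_0:=S[v_1,v_2]/(F_1v_1+F_2v_2)\cong\bigoplus_{m\ge0}I^mw^m\subset S[w],$$
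where $v_1=F_2w$ and $v_2=-F_1w$. Thus $X_0=\Spec A_0$ is an integral complete intersection of dimension $n+1$.

The algebra $A_0$ is bigraded: if $h\in I^m$ has weight $k$, then $hw^m$ has \emph{bidegree} $(k,m)$. By the Jacobian criterion, $X_0$ is singular along $\{y=0\}$. Hence there is a morphism
$$\kappa\colon\reg(X_0)\to E,\qquad (y,p,v)\mapsto[y].$$
\end{sit}

\begin{sit}\label{sit:family}
Consider the algebra
$$\cA=\C[t,y,p,v_1,v_2]\big/\bigl(P(y)-tp,\ F_1v_1+F_2v_2-t\bigr)$$
and the family $t\colon\cX=\Spec\cA\to\A^1$ with fibers $X_t$. Its fiber over $0$ is the variety $X_0$ above. For $t\ne0$ one has $P(ty)=t^sp$ on $X_t$, and so $f_i(ty)=t^\mu F_i(y,p)$. Therefore the formulas
\begin{equation}\label{eq:psi}
x=ty,\qquad u_i=t^{-\mu-1}v_i
\end{equation}
define isomorphisms $\psi_t\colon X_t\to X$ and identify $\cA[t^{-1}]$ with $\cO(X)[t^{\pm1}]$.

Every component of $\cX$ has dimension at least $n+2$, so none lies in $X_0$. It follows that $\cX$ is an irreducible, generically reduced complete intersection. Hence $\cA$ is a domain. It is a graded subalgebra of $\cO(X)[t^{\pm1}]$, where $\cO(X)$ has degree $0$ and $t$ has degree $1$. One has
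$$\deg y_i=-1,\qquad\deg p=-s,\qquad\deg v_i=\mu+1.$$
For the induced grading of $A_0=\cA/t\cA$, an element or a derivation of bidegree $(k,m)$ has degree
\begin{equation}\label{eq:degree}
me-k.
\end{equation}
\end{sit}

\begin{sit}\label{sit:form}
On the open subset $\cX^\circ\subset\cX$ where $y\ne0$ and $(F_1,F_2)\ne(0,0)$, the family is smooth. The Poincar\'e residue gives a relative volume form on $\cX^\circ$. Where $P_1F_2\neq0$ it reads
$$\omega_t=\frac{dp\wedge dy_2\wedge\dots\wedge dy_n\wedge dv_1}{P_1F_2}.$$
From \eqref{eq:psi} and the relation $\sum_iP_i\,dy_i=t\,dp$ on $X_t$ one gets
\begin{equation}\label{eq:omega}
\psi_t^*\omega=t^{q-e}\omega_t\qquad(t\ne0).
\end{equation}
On the special fiber, $\omega_0=\eta\wedge dw$, where $\eta=dp\wedge dy_2\wedge\dots\wedge dy_n/P_1$ has weight $s-1=q$. Divergences on $X_0$ are taken with respect to $\omega_0$.
\end{sit}

\subsection{Leading terms}

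\begin{defi}\label{def:degree}
Let $\p$ be a nonzero derivation of $\cO(X)$. Extend it to $\cO(X)[t^{\pm1}]$ by $\p t=0$. The \emph{degree} $d(\p)$ is the least integer $d$ such that $t^d\p(\cA)\subset\cA$. It exists because $\cA$ is finitely generated and $\bigcap_kt^k\cA=0$. We put $d(0)=-\infty$.

The derivation $\widetilde\p=t^{d(\p)}\p$ of $\cA$ induces a derivation $\p_0$ of $A_0$, the \emph{leading term} of $\p$. It is homogeneous of degree $d(\p)$, and it is nonzero by the minimality of $d(\p)$.
\end{defi}

It is immediate from the definition that
\begin{equation}\label{eq:filtration}
d(\p+\p')\le\max\{d(\p),d(\p')\},\qquad d([\p,\p'])\le d(\p)+d(\p').
\end{equation}

\begin{lem}\label{lem:leading}
Let $\p\in\VF_\omega(X)$ be nonzero and complete. Let $D$ be the nonzero component of $\p_0$ of highest degree in $w$. Then $D$ is bihomogeneous, complete, divergence-free, and of degree $d(\p)$.
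\end{lem}

\begin{proof}
On each fiber $X_t$ with $t\ne0$ the field $\widetilde\p$ is complete, and it preserves $\omega_t$ by \eqref{eq:omega}. So $\p_0$ is complete by Lemma~\ref{lem:limit} applied to $\cX$, and divergence-free by continuity on $\cX^\circ$.

By Corollary~\ref{cor:top}, $D$ is complete. Since $\omega_0$ is homogeneous in $w$, all components of $\p_0$ are divergence-free. They all have degree $d(\p)$, so they are bihomogeneous by \eqref{eq:degree}.
\end{proof}

\subsection{Complete bihomogeneous fields}

Let $\theta=\sum_iy_i\,\p/\p y_i+sp\,\p/\p p$ be the Euler derivation of $S$, extended to $S[w]$ by $\theta w=0$. We abbreviate $\p/\p p$ and $\p/\p w$ to $\p_p$ and $\p_w$. The aim of this subsection is the following estimate.

\begin{prop}\label{prop:special}
Let $D$ be a nonzero, bihomogeneous, complete, divergence-free derivation of $A_0$. Then either $\deg D\le-e$, or $D$ is a constant multiple of $\theta-qw\p_w$.
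\end{prop}

Let $(k,m)$ be the bidegree of $D$. Since $A_0$ is generated in $w$-degrees $0$ and $1$, one has $m\ge-1$. We divide the proof into four lemmas. The first one does not use completeness.

\begin{lem}\label{lem:minus}
Any nonzero derivation $D$ of $A_0$ of bidegree $(k,-1)$ has degree at most $-e$.
\end{lem}

\begin{proof}
Such a derivation kills $S$. So $Dv_1,Dv_2\in S$ satisfy $F_1Dv_1+F_2Dv_2=0$. Hence $(Dv_1,Dv_2)=(hF_2,-hF_1)$ for a nonzero $h\in S$ of weight $k$. Thus $k\ge0$ and $\deg D=-e-k\le-e$.
\end{proof}

In the next three lemmas $D$ is as in Proposition~\ref{prop:special}, and $m\ge0$.

\begin{lem}\label{lem:vertical}
The field $D$ is tangent to the fibers of $\kappa$, and
\begin{equation}\label{eq:D}
D=w^m(\alpha\theta+\beta\p_p+\gamma w\p_w),
\end{equation}
where $\alpha,\gamma\in S$ have weight $k$ and $\beta\in S$ has weight $k+s$.
\end{lem}

\begin{proof}
We use the equidimensional Schwarz lemma in the following form \cite{Kod}. If $E$ is a projective manifold of dimension $l$ with ample canonical bundle, and $\Delta$ is the unit disc, then every holomorphic map $\C\times\Delta^{l-1}\to E$ has identically zero Jacobian. For $l=1$ this is Picard's theorem on curves of genus $\ge2$.

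Suppose that $d\kappa(D)\ne0$ at some point where $\kappa$ is submersive. Choose an embedded polydisc $\Delta^{n-3}\subset\reg(X_0)$ through this point whose tangent space is mapped by $d\kappa$ onto a complement of $\C\,d\kappa(D)$. The flow $\varphi$ of $D$ preserves $\reg(X_0)$. So $(\zeta,z)\mapsto\kappa(\varphi_\zeta(z))$ is a holomorphic map $\C\times\Delta^{n-3}\to E$ with nonzero Jacobian, a contradiction.

Thus $D$ kills all ratios $y_i/y_j$. Hence $Dy_i=\alpha y_iw^m$ with $\alpha\in\Frac S$ independent of $i$. The function $\alpha$ is regular outside $\{y=0\}$, which has codimension $n-1\ge2$ in $\Spec S$. By normality, $\alpha\in S$.

Define $\beta\in S$ by $Dp=(s\alpha p+\beta)w^m$, and $\gamma\in\Frac S$ by $Dw=\gamma w^{m+1}$. This gives \eqref{eq:D}. For $i=1,2$ one has
\begin{equation}\label{eq:DFw}
D(F_iw)=(\mu\alpha F_i+\beta\,\p_pF_i+\gamma F_i)\,w^{m+1}\in I^{m+1}w^{m+1}.
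\end{equation}
So $\gamma F_1,\gamma F_2\in S$, and $\gamma\in S$ by normality.
\end{proof}

\begin{sit}\label{sit:fiber}
Let $\xi\in\Spec R$ be a closed point with $\rho(\xi)\ne0$. Then $F_1$ and $F_2$ have no common zero over the punctured line $\C^*\xi$. Hence $\kappa^{-1}([\xi])\cong\C^*\times\C^2$, with coordinates $(z,\tau,w)$ given by $y=z\xi$ and $p=z^s\tau$. The restriction of $D$ to this fiber is complete. With $M=z^kw^m$ it is given by
\begin{equation}\label{eq:ODE}
\dot z=M\alpha(\xi,\tau)\,z,\qquad\dot\tau=M\beta(\xi,\tau),\qquad\dot w=M\gamma(\xi,\tau)\,w.
\end{equation}
\end{sit}

\begin{lem}\label{lem:beta}
If $\beta\ne0$, then $\deg D\le-e$.
\end{lem}

\begin{proof}
Take a general $\xi$. For each root $\tau_0$ of $\beta(\xi,\cdot)$, the surface $\{\tau=\tau_0\}$ is invariant under \eqref{eq:ODE}. So, along a general trajectory, $\tau$ is a nonconstant entire function which omits all these roots. By Picard's theorem there is at most one root. Since $\xi$ is general,
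\begin{equation}\label{eq:oneroot}
\beta=c\,(p-p_0)^l\quad\text{for some } c,p_0\in\Frac R\text{ and } l\ge0.
\end{equation}

Put $m'=\max\{m,1\}$.

\smallskip
\noindent\textbf{Claim.} \emph{The element $\rho^{m'}$ divides $\beta$ in $S$.}

\smallskip
\noindent\emph{Proof of the Claim.} Let $O$ be the local ring of $R$ at a height one prime containing $\rho$. By (G1), exactly one factor $\pi=a_i-b_j$ of $\rho$ is a nonunit of $O$. This factor is a uniformizer, and $a_i$ is a unit. As $R$ is normal, it suffices to show that $\pi^{m'}$ divides $\beta$ in $O[p]$ for each such $O$.

The ideal $J=(\pi,\,p^2-a_i)\subset O[p]$ contains $F_1$ and $F_2$. Let us check that
\begin{equation}\label{eq:J}
\beta\in J^{m'}.
\end{equation}
If $m\ge1$, then $s\alpha p+\beta$ and all the products $\alpha y_\nu$ belong to $I^m$. Some $y_\nu$ is a unit of $O$, and \eqref{eq:J} follows. If $m=0$, then \eqref{eq:DFw} gives $\beta\,\p_pF_2\in I$. Moreover,
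$$\p_pF_2\equiv2p\prod_{\nu\ne j}(a_i-b_\nu)\pmod J$$
is invertible modulo $J$. So \eqref{eq:J} holds in this case too.

By \eqref{eq:oneroot} and the Gauss lemma, $\beta=c'\pi^rL^l$, where $c'\in O^*$, $r\ge0$, and $L\in O[p]$ is a primitive polynomial of degree one. The reduction of $L$ modulo $\pi$ is nonzero of degree at most one. The reduction of $p^2-a_i$ is separable of degree two. Hence there is a maximal ideal $\mathfrak m\supset J$ of $O[p]$ with $L\notin\mathfrak m$.

In the regular local ring $O[p]_{\mathfrak m}$, inclusion \eqref{eq:J} now gives $\pi^r\in\mathfrak m^{m'}$. The quotient of this ring by $\pi$ is regular, so $\pi$ belongs to a regular system of parameters. Therefore $r\ge m'$, which proves the Claim.

\smallskip
Comparing weights, we get $k+s\ge50sm'$. Since $e=20s+1$, it follows that
$$\deg D=me-k\le m'(e-50s)+s\le e-49s\le-e.\qedhere$$
\end{proof}

\begin{lem}\label{lem:euler}
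If $\beta=0$, then $D$ is a constant multiple of $\theta-qw\p_w$.
\end{lem}

\begin{proof}
By \eqref{eq:ODE}, $\tau$ is constant along trajectories, and
$$\dot M=(k\alpha+m\gamma)(\xi,\tau)\,M^2.$$
For a constant $c\ne0$, the equation $\dot M=cM^2$ has no nonzero entire solution. Hence $k\alpha+m\gamma=0$.

By \ref{sit:form}, $\dv\theta=q$ and $\dv(w\p_w)=1$. So
$$0=\dv D=\bigl((k+q)\alpha+(m+1)\gamma\bigr)w^m=(q\alpha+\gamma)w^m.$$
Thus $\gamma=-q\alpha$. Since $D\ne0$, we have $\alpha\ne0$, and so $k=mq$.

The nonzero element $\alpha y_1\in I^m$ has weight $mq+1$. Every nonzero homogeneous element of $I^m$ has weight at least $m\mu$. As $\mu>q+1$, this forces $m=0$. Then $k=0$, and $\alpha$ is a constant.
\end{proof}

Proposition~\ref{prop:special} follows from Lemmas~\ref{lem:minus}, \ref{lem:beta} and~\ref{lem:euler}.

\section{Failure of the volume density property}\label{sec:main}

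We keep Notation~\ref{nota}. By Proposition~\ref{prop:flexible}, $X$ is a smooth flexible hypersurface of dimension $N=n+1\ge4$.

\subsection{The Lie algebra generated by complete fields}

\begin{prop}\label{prop:bound}
Every $\p\in\Lie_\omega(X)$ satisfies $d(\p)\le-e$.
\end{prop}

\begin{proof}
By \eqref{eq:filtration} we may assume that $\p$ is complete. Suppose that $d(\p)>-e$. By Lemma~\ref{lem:leading} and Proposition~\ref{prop:special}, after rescaling $\p$, the top component of $\p_0$ equals $\theta-qw\p_w$. In particular, $d(\p)=0$. Any other component of $\p_0$ would have degree $0$ and $w$-degree $-1$, which Lemma~\ref{lem:minus} excludes. So $\p_0=\theta-qw\p_w$, and
$$\p y_i=y_i+tr_i,\qquad\p p=sp+tr\qquad\text{for some } r_i,r\in\cA.$$
Applying $\p$ to the relation $P(y)=tp$, we obtain
$$qtp+t\sum_iP_i(y)\,r_i=stp+t^2r.$$
Since $\cA$ is a domain and $s-q=1$, this gives $p=\sum_iP_i(y)r_i-tr$ on $\cX$. But this equality fails at the point of $\cX$ with $p=1$ and all other coordinates zero.
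\end{proof}

For $l\ge1$ define an algebraic vector field $\p^{(l)}$ on $X$ by
$$\iota_{\p^{(l)}}\omega=d(u_1^{l+1})\wedge dx_2\wedge\dots\wedge dx_n.$$
The right hand side is exact, so $\p^{(l)}$ is divergence-free and has zero flux. The next result implies Theorem~\ref{thm:main-1}.

\begin{thm}\label{thm:codim}
No nontrivial linear combination of the fields $\p^{(l)}$, $l\ge1$, is a locally uniform limit of elements of $\Lie_\omega(X)$.
\end{thm}

\begin{proof}
Choose a point of $X_0\cap\cX^\circ$ where $v_1F_2\ne0$. Let $\sigma$ be a holomorphic section of $\cX\to\A^1$ through this point, defined near a disc $|t|\le\varepsilon$. For $t\ne0$ put $c(t)=\psi_t(\sigma(t))\in X$. The linear functionals
$$\lambda_j(\p)=\oint_{|t|=\varepsilon}t^j\,(\p x_1)(c(t))\,dt,\qquad j\ge0,$$
are continuous for the compact-open topology.

For nonzero $\p\in\Lie_\omega(X)$, Proposition~\ref{prop:bound} gives
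$$\p x_1=t^{1-d(\p)}\,\widetilde\p y_1\in\cA.$$
Hence $(\p x_1)(c(t))$ is holomorphic at $t=0$. So all the $\lambda_j$ vanish on the closure of $\Lie_\omega(X)$.

On the other hand, the identity $(\p x_1)\,\omega=dx_1\wedge\iota_\p\omega$ yields
$$\p^{(l)}x_1=\pm(l+1)f_2u_1^l=\pm(l+1)\,t^{\mu-l(\mu+1)}F_2v_1^l.$$
Along $c(t)$ this function has a pole of order $l(\mu+1)-\mu>0$. These orders are pairwise distinct. So a nontrivial linear combination of these functions has a pole as well, and some $\lambda_j$ does not vanish on the corresponding field.
\end{proof}

\subsection{The flux in dimension four}

\begin{thm}\label{thm:flux}
Let $n=3$. Then $H^3(X,\C)\cong\C^{25}$, and every class in this space is the flux of an element of $\VF_\omega(X)$. However, all elements of $\Lie_\omega(X)$ have zero flux.
\end{thm}

\begin{proof}
The curve $Z\subset\A^3$ is the union of the $25$ curves $Z_{ij}=\{P^2=a_i=b_j\}$. Let us show that each of them is irreducible.

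The curve $Z_{ij}$ lies in the cone over $\Gamma_{ij}$. A nonzero point $\lambda\xi$ of this cone belongs to $Z_{ij}$ if and only if $\lambda^2a_i(\xi)=P(\xi)^2$. By (G1), the forms $P$ and $a_i$ have no common zero on $\Gamma_{ij}$. So $Z_{ij}$ contains no ruling, and each of its components dominates $\Gamma_{ij}$. Generically, $Z_{ij}$ is the double cover of $\Gamma_{ij}$ defined by a square root of the rational function $x_1^2P^2/a_i$. By (G2) this function is not a square. Hence $Z_{ij}$ is irreducible. The curves $Z_{ij}$ are distinct because the $\Gamma_{ij}$ are.

The projection $X\to\A^3\setminus Z$ is a homotopy equivalence. By Alexander duality, $H_3(X,\Z)\cong\Z^{25}$, with a basis formed by lifts of small $3$-spheres linking the curves $Z_{ij}$. By the algebraic de Rham theorem \cite{Gr}, any class in $H^3(X,\C)$ is represented by a closed regular $3$-form. Such a form equals $\iota_\p\omega$ for some $\p\in\VF_\omega(X)$.

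Now let $\p\in\Lie_\omega(X)$ be nonzero, and fix $i,j$. Choose a point $(y^0,p^0)\in\Spec S$ with $y^0\ne0$ and $(p^0)^2=a_i(y^0)=b_j(y^0)$, and an index $\nu$ with $y^0_\nu\ne0$. By (G1), $p^0\ne0$, the form $a_i-b_j$ has a simple zero at $[y^0]\in E$, and no other factor of $\rho$ vanishes there. It follows that $(t,F_1,F_2,y_\nu)$ are holomorphic coordinates on the fourfold $\{P(y)=tp\}\subset\A^5$ near $(0,y^0,p^0)$.

Fix a small $\varepsilon>0$. For every small $t$, including $t=0$, the conditions
$$y_\nu=y_\nu^0,\qquad|F_1|^2+|F_2|^2=\varepsilon^2,\qquad (v_1,v_2)=t\,\varepsilon^{-2}\,(\overline{F_1},\overline{F_2})$$
define a $3$-sphere $\Sigma_t\subset X_t\cap\cX^\circ$ over this chart. It depends smoothly on $t$. For $t\ne0$ the image $\psi_t(\Sigma_t)$ projects to the boundary of a $4$-ball which meets $Z$ transversally in a single point, and this point lies on $Z_{ij}$. So $\psi_t(\Sigma_t)$ represents, up to sign, the basis element attached to $Z_{ij}$.

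Let $\Phi$ be the period of the closed form $\iota_\p\omega$ over this class. By \eqref{eq:omega},
$$\int_{\Sigma_t}\iota_{\widetilde\p}\,\omega_t=t^{\,d(\p)+e-q}\,\Phi\qquad(t\ne0).$$
The left hand side stays bounded as $t\to0$, because $\widetilde\p$ and $\omega_t$ are regular on $\cX^\circ$. By Proposition~\ref{prop:bound}, the exponent on the right is at most $-q$. Hence $\Phi=0$. Thus all periods of $\iota_\p\omega$ vanish.
\end{proof}

This proves Theorem~\ref{thm:main-2}.

\subsection{Final remarks}

The volume form is essential in Lemma~\ref{lem:euler}. For instance, $v_1$ is a first integral of $\theta-\mu w\p_w$. So $v_1(\theta-\mu w\p_w)$ is a complete field of positive degree on $X_0$, and only its divergence rules it out.

Our construction requires $\dim E\ge1$, and so it does not reach dimension three.

\begin{prob}
\emph{Does every smooth flexible affine threefold with an algebraic volume form have the AVDP?}
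\end{prob}

Theorems~\ref{thm:codim} and~\ref{thm:flux} concern complete \emph{algebraic} fields. A complete holomorphic field need not have a leading term, and we do not settle the corresponding question in the holomorphic category.

\begin{prob}
\emph{Does the fourfold of Theorem~{\rm\ref{thm:flux}} carry a complete divergence-free holomorphic vector field with nonzero flux?}
\end{prob}

A negative answer would show that flexibility does not imply Varolin's holomorphic volume density property either.

\end{document}
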